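\documentclass[pre,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Surface spreading and Fano resonances in one-dimensional electrical lattices with long-range couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a bi-inductive lattice of $LC$ units with couplings $J_m$ of arbitrary range. For a charge placed at the surface of a semi-infinite lattice, we prove ballistic spreading and obtain the speed in closed form, for any number of propagating channels. The result holds whenever $\sum mJ_m<\infty$. For nonincreasing $mJ_m$ it holds under the optimal condition $\sum m^2J_m^2<\infty$. In particular, for $J_m=m^{-\alpha}$ a surface excitation is ballistic for all $\alpha>3/2$, although a bulk excitation of the gapless lattice is superballistic for $3/2<\alpha\le2$. For plane waves, we compute the transmission across $N$ side-coupled impurities. With power-law couplings their Fano resonance depends on the impurity spacing $d$. For $N>\alpha$ it breaks into a number of resonances that grows as $d^{1-\alpha/N}$, with an explicit prefactor.
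\end{abstract}

\maketitle

{\em Introduction}. Transport in a discrete medium is commonly probed in two ways. One excites a single site and follows the mean square displacement (MSD), or one sends a plane wave at a defect and looks for total reflection, known as a Fano resonance (FR)~\cite{fano}. Arrays of coupled $LC$ units are convenient for both, since their couplings are set by individual circuit elements.

Molina~\cite{molina} treated both problems for the bi-inductive lattice. He obtained ballistic laws for the infinite and semi-infinite arrays, the latter by the method of images. He also found that two identical side-coupled impurities produce one FR, at a position independent of their separation. The image construction and the two-impurity calculation both require nearest-neighbor coupling. Yet, as he points out, inductive couplings typically decay only as the inverse cube of the distance.

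Much is known when there is no boundary. Exact ballistic limits exist for periodic media~\cite{asch,sabri}, and long-range crystals can be superballistic~\cite{kerner,leclerc}. A semi-infinite long-range lattice is described by a Toeplitz operator. Its resolvent and eigenfunctions were found in Refs.~\cite{csw,rosenblum,sy1}, and its scattering theory was developed by Sobolev and Yafaev~\cite{sy2}. These results do not by themselves control the MSD, which is sensitive to a small weight carried by very fast waves. On the side of FRs, it is known that the evanescent wave of a second-neighbor lattice lets a single defect reflect totally~\cite{stockhofe}, and that transmission zeros can coalesce at exceptional points of high order~\cite{shubin}.

In this work we solve both problems beyond nearest neighbors. Theorem 1 gives the surface ballistic law up to the exact threshold at which the MSD ceases to be finite, including lattices with unbounded group velocity. Theorem 2 counts the FRs of $N$ distant impurities for power-law couplings. To our knowledge, both are new.

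\medskip\noindent
{\em The model}. Units a distance $m$ apart are joined by an inductor of dimensionless inverse inductance $J_m\ge0$, with $J_1>0$ and $\sum J_m<\infty$. The charges obey
\be
{d^2q_n\over d\tau^2}=\sum_{m\ge1}J_m(q_{n+m}-2q_n+q_{n-m})-\gamma^2q_n\equiv-(\Lambda q)_n ,
\ee
with $\gamma\ge0$. The dispersion relation is
\be
\Omega_k^2=\lambda(k)=\gamma^2+\eps(k),\qquad \eps(k)=2\sum_{m\ge1}J_m(1-\cos mk).
\ee
We write $\hat f(k)=\sum_nf_ne^{-ikn}$ and $\oint f=(2\pi)^{-1}\int_{-\pi}^{\pi}f\,dk$. The norm $\|\cdot\|$ is that of $\ell^2$, and $X$ is the position operator, $(Xf)_n=nf_n$. Constants $c,C>0$ may change from line to line.

As in Ref.~\cite{molina}, the semi-infinite lattice is defined by $q_n=0$ for $n<0$. If $P$ is the projection onto $n\ge0$, its dynamics is $q''=-Tq$ with $T=P\Lambda P$. More generally, $T_a$ denotes multiplication of $\hat f$ by $a(k)$ followed by $P$, so that $T=T_\lambda$.

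\medskip\noindent
{\em Spreading of a localized charge}. We take $q(0)=\delta_0$ and $q'(0)=0$, and study
\be
\langle n^2\rangle=\|Xq(\tau)\|^2/\|q(\tau)\|^2 .
\ee

(a) Infinite lattice: Here $\hat q=\cos\Omega_k\tau$, so $\|q\|^2\to1/2$ and $\|Xq\|^2=\tau^2\oint\Omega_k'^2\sin^2\Omega_k\tau$. Hence $\langle n^2\rangle/\tau^2\to v_b^2=\oint\Omega_k'^2$ whenever this integral is finite. For $J_m=m^{-\alpha}$ with $\alpha>3/2$, it is finite if $\gamma>0$ or $\alpha>2$. In the remaining cases $\Omega_k\asymp|k|^{(\alpha-1)/2}$ near $k=0$, and rescaling $k$ gives
\be
\langle n^2\rangle\asymp\tau^{2/(\alpha-1)}\quad(3/2<\alpha<2),\qquad
\langle n^2\rangle\asymp\tau^2\ln\tau\quad(\alpha=2).\label{bulk}
\ee

(b) Semi-infinite lattice: An image charge enforces $q_{-1}=0$ but not $q_{-2}=q_{-3}=\dots=0$, so a different method is needed. We assume one of the following:
\[
\mbox{(H1)}\ \ \sum_m mJ_m<\infty,\qquad\qquad \mbox{(H2)}\ \ mJ_m\mbox{ is nonincreasing}.
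\]
If $\sum m^2J_m^2<\infty$, then $\lambda'\in L^2$, and either condition makes $\lambda'$ continuous for $k\neq0$. By Sard's theorem, for almost every $E$ the equation $\lambda(k)=E$ has finitely many solutions, all with $\lambda'\neq0$. Let $k_1,k_2,\dots\in(-\pi,\pi)$ be those with $\lambda'>0$, which are the outgoing channels. The other solutions are $-k_1,-k_2,\dots$. Define
\be
w(k_j)=2\lambda'(k_j)\,|\sin k_j|\;e^{-L(E)}\prod_{l\neq j}\left|{\sin[(k_j+k_l)/2]\over\sin[(k_j-k_l)/2]}\right|,
\qquad L(E)=\oint\ln|\lambda-E| ,\label{w}
\ee
and set $w(k)=0$ where $\lambda'(k)\le0$. This defines $w$ almost everywhere.

\medskip\noindent
{\bf Theorem 1.} {\em Assume (H1) or (H2), and let $\gamma\ge0$. If $\sum m^2J_m^2<\infty$, then $\oint w=1$ and}
\be
\lim_{\tau\to\infty}{\langle n^2\rangle\over\tau^2}=v_s^2=\oint\Omega_k'^2\,w(k),\qquad 0<v_s<\infty.\label{main}
\ee
{\em If $\sum m^2J_m^2=\infty$, then $\langle n^2\rangle=\infty$ for all sufficiently small $\tau>0$.}

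\medskip
The proof uses two published results.
\begin{itemize}
\item A self-adjoint Toeplitz operator with bounded nonconstant symbol has purely absolutely continuous spectrum~\cite{rosenblum,sy1}.
\item Suppose that $T\ge0$ is bounded with purely absolutely continuous spectrum, $S$ is bounded, and $TS-ST$ is of trace class. Then $e^{isT}Se^{-isT}$ converges strongly as $s\to+\infty$, and the limit is unchanged if $T$ is replaced by $\sqrt T$. This is Pearson's theorem with the invariance principle~\cite{pearson,yafaev}.
\end{itemize}
Steps 1--5 assume $\sum m^2J_m^2<\infty$.

\medskip
{\em Step 1: the resolvent.} We recall the Wiener--Hopf solution~\cite{csw}. For $\mathrm{Im}\,z>0$, expand $\ln(\lambda-z)=\sum_n\ell_ne^{-ikn}$. The series converges absolutely and $\ell_{-n}=\ell_n$. The transform of $(T-z)^{-1}\delta_0$ is
\[
F_z(k)=\exp\Big(-\sum_{n\ge0}\ell_ne^{-ikn}\Big),
\]
because $(\lambda-z)F_z-1$ contains only terms with $n<0$. Its $n=0$ component is $G(z)=e^{-\ell_0}$. Write $\lambda(p)-z=|\lambda(p)-z|e^{-i\pi\theta_z(p)}$, with $0<\theta_z<1$. Taking the real part of the exponent gives
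\be
|F_z(k)|^2={|G(z)|\,e^{h_z(k)}\over|\lambda(k)-z|},\qquad
h_z(k)={1\over2}\,\mathrm{PV}\!\int_{-\pi}^{\pi}\theta_z(p)\cot{k-p\over2}\,dp .\label{F}
\ee

We claim that, for almost every $k$ with $\lambda'(k)>0$,
\be
\lim_{\eta\to0^+}\eta^2|F_{\lambda(k)+i\eta}(k)|^2=w(k).\label{limit}
\ee
Put $E=\lambda(k)$ and $z=E+i\eta$. Then $|G(z)|\to e^{-L(E)}$ by monotone convergence, and $\theta_z(p)=\frac12-\frac1\pi\arctan[(\lambda(p)-E)/\eta]$. Take a small $\delta$, and let $a_-$ and $a_+$ be the minimum and maximum of $\lambda'$ on $|p-k|\le\delta$. This interval contributes to $h_z(k)$ an amount between the two values of
\[
{1\over\pi}\int_0^\delta\arctan{a_\pm x\over\eta}\,\cot{x\over2}\,dx=\ln{2a_\pm\sin(\delta/2)\over\eta}+o(1).
\]
Outside it, $\theta_z$ tends to the indicator of $\{\lambda<E\}$. This set consists of arcs with left ends $-k_l$ and right ends $k_l$. The outer contribution therefore tends to
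\[
\ln{|\sin k|\over\sin(\delta/2)}+\sum_{k_l\neq k}\ln\left|{\sin[(k+k_l)/2]\over\sin[(k-k_l)/2]}\right| .
\]
Adding the two and letting $\delta\to0$ proves Eq.~(\ref{limit}).

\medskip
{\em Step 2: the asymptotic momentum.} Let $B=\sqrt T$, and let $S=T_{e^{-ik}}$ be the right shift. Only the row $n=0$ of $TS-ST$ is nonzero. Hence the strong limit $U=\lim e^{isT}Se^{-isT}$ exists, and so does the limit for $S^*$, which is $U^*$. Limits of this kind are the ``symbols'' of Carey and Pincus~\cite{carey}.

We have $S^*S=1$, while $1-SS^*$ has rank one and $e^{-isT}\to0$ weakly. So $U$ is unitary, and we write $U=e^{-iK}$. Approximating uniformly by trigonometric polynomials, we obtain for every continuous periodic $a$
\be
e^{isT}T_ae^{-isT}\to a(K),\qquad e^{isB}T_ae^{-isB}\to a(K)\qquad\mbox{strongly}.\label{K}
\ee
The choice $a=\lambda$ gives $T=\lambda(K)$.

Let $\mu$ be the spectral measure of $K$ in the state $\delta_0$. We show that $d\mu=w\,dk/2\pi$. Put $u(s)=e^{-isT}\delta_0$. For almost every $k$, the transform $\int_0^\infty e^{izs}\hat u(k,s)\,ds$ equals $-iF_z(k)$ for all $z$ in the upper half plane, both sides being analytic in $z$. The Cauchy--Schwarz inequality then gives
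\[
\eta\int_0^\infty e^{-\eta s}|\hat u(k,s)|^2ds\ \ge\ \eta^2|F_{\lambda(k)+i\eta}(k)|^2 .
\]
Multiply by a continuous $a\ge0$, integrate over $k$, and let $\eta\to0$. Equations~(\ref{limit}) and (\ref{K}) and Fatou's lemma yield $\int a\,d\mu\ge\oint aw$. Since $\mu$ has mass one, it remains to show that $\oint w\ge1$.

For fixed $E$, consider the periodic function
\[
Q(k)=\prod_l{\sin[(k+k_l)/2]\over\sin[(k-k_l)/2]} .
\]
Its residues $c_j$ at $k_j$, which also appear in the eigenfunctions of Refs.~\cite{rosenblum,sy1}, satisfy $w(k_j)=\lambda'(k_j)e^{-L(E)}|c_j|$. The difference $Q-\frac12\sum_jc_j\cot[(k-k_j)/2]$ is entire and bounded, hence constant. Comparing its values at $k\to\pm i\infty$ gives $\sum_jc_j=2\sin\sum_jk_j$.

The set $\{\lambda<E\}$ has length $2\pi\nu=2\sum_jk_j$ modulo $2\pi$, so $\sum_j|c_j|\ge2\sin\pi\nu$. Also $G(E+i0)=e^{-L(E)+i\pi\nu}$. Changing variables from $k$ to $E$,
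\[
\oint w={1\over2\pi}\int e^{-L(E)}\sum_j|c_j|\,dE\ \ge\ {1\over\pi}\int\mathrm{Im}\,G(E+i0)\,dE=1 ,
\]
where the last equality is absolute continuity. Thus $d\mu=w\,dk/2\pi$.

\medskip
{\em Step 3: the position.} Since $\lambda\ge2J_1(1-\cos k)$, the limit $\lim_{x\to0^+}G(-x)=e^{-L(0)}$ is finite. So $\varphi=B^{-1}\delta_0$ belongs to $\ell^2$, even if $\gamma=0$. Put
\[
r(\tau)=\sin(\tau B)\varphi ,\qquad\mbox{so that}\qquad r'(\tau)=\cos(\tau B)\delta_0=q(\tau).
\]
The operator $T$ is bounded on the space $\{f:Xf\in\ell^2\}$, because the Sobolev space $H^1$ is an algebra containing $\lambda$. On this space $XT-TX=iT_{\lambda'}$. Hence $y=Xq$ solves $y''+Ty=-iT_{\lambda'}q$ with zero initial data. Duhamel's formula and one integration by parts give $y=y_{\lambda'}$, where
\be
y_a(\tau)=-i\int_0^\tau\cos[(\tau-s)B]\;T_a\,r(s)\,ds .\label{duhamel}
\ee
The integration by parts has removed a factor $B^{-1}$, which is unbounded for $\gamma=0$.

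Let $a$ be continuous, real and odd, and put $\psi=a(K)\varphi$. By Eq.~(\ref{K}), $T_ae^{-isB}\varphi=e^{-isB}\psi+o(1)$. The matrix $T_a$ is imaginary, while $B$ and $\varphi$ are real. It follows that
\[
-iT_ar(s)=\mathrm{Re}(e^{-isB}\psi)+o(1).
\]
Insert this in Eq.~(\ref{duhamel}). The time average of $e^{-2isB}\psi$ tends to zero, so
\[
y_a(\tau)/\tau=\tfrac12\,\mathrm{Re}(e^{-i\tau B}\psi)+o(1).
\]
By the Riemann--Lebesgue lemma, $\|\mathrm{Re}(e^{-i\tau B}\psi)\|^2\to\|\psi\|^2/2$, and likewise $\|q\|^2\to1/2$. Step 2 gives $\|\psi\|^2=\oint a^2w/\lambda$. Therefore
\be
\lim_{\tau\to\infty}{\|y_a(\tau)\|^2\over\tau^2\|q(\tau)\|^2}=\oint{a^2w\over4\lambda}.\label{ya}
\ee
Under (H1) we may take $a=\lambda'$. Since $\lambda'^2/4\lambda=\Omega_k'^2$, this proves Eq.~(\ref{main}). So far we have used only that $\lambda$ is even, nonconstant, nonnegative and $C^1$, with $\oint\ln\lambda>-\infty$. Equation~(\ref{main}) thus holds for every such dispersion relation.

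\medskip
{\em Step 4: a uniform bound on long waves.} Under (H2), $\lambda'$ may diverge at $k=0$. We show that there is $k_*>0$ such that
\be
W_\eta(k)\equiv2\eta\int_0^\infty e^{-2\eta s}|\hat r(k,s)|^2ds\le C\qquad(0<|k|\le k_*,\ 0<\eta\le1).\label{W}
\ee

We first need two properties of $\lambda'(p)=2\sum b_m\sin mp$, where $b_m=mJ_m$ decreases to zero:
\be
p\,|\lambda'(p)|\le C\lambda(p)\quad(0<p\le\pi),\qquad\qquad\lambda'(p)\ge cp\quad(0<p\le p_0).\label{two}
\ee
For the first, let $m_0=\lfloor\pi/p\rfloor$ and $\Sigma=\sum_{m\le m_0}mb_m\ge b_{m_0}m_0^2/2$. The terms with $m\le m_0$ contribute at most $2p\Sigma$. By Abel's inequality, the others contribute at most $2b_{m_0}/\sin(p/2)\le Cp\Sigma$. On the other hand, $\lambda(p)\ge4p^2\Sigma/\pi^2$.

For the second, sum by parts: $\lambda'(p)=2\sum_m(b_m-b_{m+1})\sum_{j\le m}\sin jp$. Each inner sum is at least $-\frac12\tan(p/4)$, and its ratio to $p$ tends to $m(m+1)/2\ge1$. Fatou's lemma gives $\liminf_{p\to0^+}\lambda'(p)/p\ge2b_1$.

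Next we bound $h_z$, which is odd in $k$. Let $0<k\le\pi/4$. As $\theta_z$ is even,
\[
h_z(k)=\mathrm{PV}\!\int_0^\pi\theta_z(p)\,{\sin k\over\cos p-\cos k}\,dp .
\]
The kernel is $O(1/k)$ for $p<k/2$ and $O(k/p^2)$ for $p>3k/2$. In between, it equals $1/(k-p)+O(1/k)$. Hence
\[
|h_z(k)|\le C+\int_0^{k/2}|\theta_z(k-x)-\theta_z(k+x)|\,{dx\over x}.
\]
By Eq.~(\ref{two}), $|\lambda(k\pm x)-\lambda(k)|\le C\lambda(k)x/k$ in this range. The difference of the $\theta_z$ is an angle subtended at $z$, divided by $\pi$. It is therefore at most $\min(1,CYx/k)$, where
\[
Y={\lambda(k)+|z|\over|\lambda(k)-z|}\ge1 .
\]
So $|h_z(k)|\le\ln Y+C$. Now set $z=\zeta^2$ with $\zeta=\omega+i\eta$. Equation~(\ref{F}) gives
\be
|F_{\zeta^2}(k)|^2\le C|G(\zeta^2)|\,{\Omega_k^2+|\zeta|^2\over|\Omega_k^2-\zeta^2|^2}
={C\over2}\,|G(\zeta^2)|\left({1\over|\Omega_k-\zeta|^2}+{1\over|\Omega_k+\zeta|^2}\right).\label{Fbound}
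\ee
This also holds for $\omega<0$, since $|F_{\bar z}(k)|=|F_z(-k)|$.

The Laplace transform $\int_0^\infty e^{i\zeta s}r(s)\,ds$ equals $(T-\zeta^2)^{-1}\delta_0$, so Plancherel's theorem gives
\[
W_\eta(k)={\eta\over\pi}\int|F_{\zeta^2}(k)|^2d\omega,\qquad {\eta\over\pi}\int|G(\zeta^2)|^2d\omega\le\|\varphi\|^2 .
\]
Choose $\delta_1>0$ with $\eps\ge3\delta_1$ on $[p_0,\pi]$, and $k_*\le\pi/4$ with $\eps\le\delta_1$ on $[0,k_*]$. We split the first integral in two.

Suppose that $|\zeta^2-\gamma^2|\le2\delta_1$. Then $|\lambda(p)-\zeta^2|\ge\delta_1$ on $[p_0,\pi]$. On $[0,p_0]$, Eq.~(\ref{two}) gives $|\lambda(p)-\zeta^2|\ge c|p^2-p_1^2|$, where $p_1\in[0,p_0]$ minimizes the left side. Thus $|G(\zeta^2)|=\exp(-\oint\ln|\lambda-\zeta^2|)\le C$. Each Lorentzian in Eq.~(\ref{Fbound}) has integral $\pi/\eta$, so this region contributes at most $C$ to $W_\eta$.

Otherwise $|\Omega_k^2-\zeta^2|\ge c(1+|\zeta|^2)$, and Eq.~(\ref{Fbound}) is at most $C|G(\zeta^2)|/(1+\omega^2)$. By Cauchy--Schwarz, this region contributes at most $C\sqrt\eta$. Equation~(\ref{W}) follows.

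\medskip
{\em Step 5: removal of the cutoff.} Take $a=\chi\lambda'$, where $0\le\chi\le1$ is continuous and even, vanishes near $0$, and equals $1$ for $|k|\ge\delta$. For $\delta\le k_*$ and $\tau\ge1$, Eqs.~(\ref{duhamel}) and (\ref{W}) give
\[
{\|y-y_a\|^2\over\tau^2}\le{1\over\tau}\int_0^\tau ds\oint(\lambda'-a)^2|\hat r(k,s)|^2
\le C\oint(\lambda'-a)^2W_{1/\tau}\le C\int_{|k|<\delta}\lambda'^2\,dk .
\]
The right side tends to zero with $\delta$, uniformly in $\tau$. So the limits in Eq.~(\ref{ya}) form a Cauchy family, and $\langle n^2\rangle/\tau^2$ converges to their finite limit. By Fatou's lemma and $a^2\le\lambda'^2$, that limit is $\oint\Omega_k'^2w$. It is positive because $\oint w=1$ and $\Omega_k'>0$ wherever $w>0$.

\medskip
{\em Step 6: the threshold.} Let $\sum m^2J_m^2=\infty$. Let $g_n=|\Lambda_{n0}|$, and let $X_M$ be multiplication by $\min(|n|,M)$. The vector $T^j\delta_0$ is bounded entrywise by the convolution power $g^{*j}$. Since $\min(|n|,M)$ is subadditive, Young's inequality gives
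\[
\|X_MT^j\delta_0\|\le j\|g\|_1^{j-1}\|X_Mg\|=\sqrt2\,j\|g\|_1^{j-1}\|X_MT\delta_0\| .
\]
The power series of $\cos(\tau B)$ then shows that $\|X_Mq(\tau)\|\ge\frac14\tau^2\|X_MT\delta_0\|$ for small $\tau$, uniformly in $M$. The right side diverges as $M\to\infty$. This completes the proof of Theorem 1. \hfill$\square$

\medskip
(c) Examples: When $\lambda$ increases on $(0,\pi)$ there is one channel, and $w=2\lambda'(k)\sin k\;e^{-L(\lambda(k))}$ on that interval.

For nearest-neighbor coupling with $J_1=1$, we have $L=0$ in the band and $w=4\sin^2k$. Define $b\in(0,1]$ by $b+1/b=2+\gamma^2$. Then
\be
v_b^2={b\over2},\qquad v_s^2=\oint\Omega_k'^2\,(1-\cos2k)={b\,(3-b^2)\over4}.
\ee
The corresponding formula of Ref.~\cite{molina} has $1+\cos2k$, and this sign should be corrected. For $\gamma>0$, a surface excitation spreads faster than a bulk one.

For $J_m=m^{-\alpha}$, Theorem 1 gives ballistic motion for every $\alpha>3/2$ and $\gamma\ge0$, in contrast with Eq.~(\ref{bulk}). The grounded end radiates too little into the fast long waves to produce superballistic growth. For instance, $\alpha=2$ and $\gamma=0$ give $\lambda=\pi|k|-k^2/2$ and $v_b=\infty$, whereas, with $k=\pi(1-x)$,
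\be
v_s^2={e^2\over\pi}\int_0^1{x^3\sin\pi x\over(1+x)^{2+x}(1-x)^{2-x}}\,dx<\infty .
\ee

\medskip\noindent
{\em Scattering of plane waves}. We return to the infinite lattice, with nearest-neighbor or power-law couplings. In both cases $\lambda$ is analytic on $(0,\pi)$, with $\lambda'>0$. For $J_m=m^{-\alpha}$, $\alpha>1$, this follows from
\[
\lambda'(k)={1\over\Gamma(\alpha-1)}\int_0^\infty{s^{\alpha-2}\sin k\over\cosh s-\cos k}\,ds .
\]

(a) Any number of side-coupled impurities: Attach an extra $LC$ unit, with charge $e_j$, to each of the sites $n_1<\dots<n_N$. The coupling is $g>0$, called $\gamma'^2$ in Ref.~\cite{molina}. Put $f_j=g(q_{n_j}-e_j)$. At $\Omega^2=\lambda(k)$ the stationary equations are
\[
(\Lambda-\Omega^2)q=-\sum_jf_j\delta_{n_j},\qquad \eps(k)\,e_j=-f_j ,
\]
so that $q_{n_j}=(1/g-1/\eps)f_j$. The outgoing Green function of the lattice is
\be
\mathcal G_n={i\,e^{ik|n|}\over\lambda'(k)}+R_n(k),\qquad
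R_n(k)=\int_{-\pi}^{\pi}\left[{1\over\eps(p)-\eps(k)}-{\sin k\over\lambda'(k)(\cos k-\cos p)}\right]e^{inp}\,{dp\over2\pi}.\label{R}
\ee
The poles in the bracket cancel. Thus the near field $R_n$ is real, even in $n$, and tends to zero.

The scattering solution is $q_n=e^{ikn}-\sum_j\mathcal G_{n-n_j}f_j$. Evaluating it at the impurities gives $Mf=u$, where $u_j=e^{ikn_j}$ and $M_{ij}=(1/g-1/\eps)\delta_{ij}+\mathcal G_{n_i-n_j}$. The transmitted amplitude is $t=1-(i/\lambda')u^\dagger M^{-1}u$. The determinant formula for a rank-one perturbation turns this into
\be
t={\det A\over\det M},\qquad
A_{ij}=\begin{cases}
R_{n_j-n_i}-(2/\lambda')\sin k(n_j-n_i), & i<j,\\
D(k)\equiv1/g-1/\eps(k)+R_0(k), & i=j,\\
R_{n_i-n_j}, & i>j.
\end{cases}\label{t}
\ee
Determinantal descriptions of transmission zeros are standard~\cite{shubin}.

(b) Nearest-neighbor coupling: Here $R_n=0$, so $A$ is triangular and $\det A=D^N$. With $J_1=1$ and $g<4$, its only zero is $k=\arccos(1-g/2)$, for any $N$ and any positions. This is the distance independence found in Ref.~\cite{molina}. The zero has order $N$, which makes it very sensitive to the entries below the diagonal.

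(c) Power-law coupling: Let $J_m=m^{-\alpha}$ with $\alpha>1$, and let $n_j=jd$. The FRs of one impurity are the zeros of $D$. Fix a simple zero $k_0$, and a compact interval in $(0,\pi)$ that contains $k_0$ in its interior and no other zero of $D$. Let $\mathcal N(d)$ be the number of FRs in this interval, that is, of points where $\det A=0$ and $\det M\neq0$. Put
\be
\kappa={1\over|D'(k_0)|}\left[{(2/\lambda'(k_0))^{N-1}\over\eps(k_0)^2\,(N-1)^\alpha}\right]^{1/N}.
\ee

\noindent
{\bf Theorem 2.} {\em Let $N\ge2$ and $d\to\infty$.}
\begin{itemize}
\item[(i)] {\em If $N>\alpha$, then}
\be
\mathcal N(d)=\Big({2\kappa\over\pi}+o(1)\Big)\,d^{\,1-\alpha/N}.
\ee
\item[(ii)] {\em If $N\le\alpha$, then $\mathcal N(d)$ stays bounded.}
\item[(iii)] {\em Let $N<\alpha$, and let $|\sin k_0d|$ stay bounded away from zero. For large $d$, an odd $N$ gives exactly one FR. An even $N$ gives none if $\sin k_0d>0$, and two if $\sin k_0d<0$, located at}
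\[
k=k_0\pm\big(\kappa+o(1)\big)|\sin k_0d|^{1-1/N}d^{-\alpha/N}.
\]
\end{itemize}

Such a $k_0$ exists for all small $g$ outside a countable set. Indeed, as a function of $E=\lambda(k)$, $R_0$ is the Hilbert transform of the integrable density of states. By Kolmogorov's weak-type inequality, the set $\{E:R_0>y\}$ has measure $o(1/y)$. So the analytic function $1/\eps-R_0$ is unbounded above, and it takes every large value $1/g$. Only countably many of these values are critical.

\medskip
{\em Proof.} We first show that, uniformly for $k$ in a small complex disk around $k_0$,
\be
R_n(k)=n^{-\alpha}\big[\eps(k)^{-2}+o(1)\big]\qquad(n\to\infty).\label{tail}
\ee
The bracket in Eq.~(\ref{R}) is analytic in $p$ except at $p=0$. Near that point,
\[
{1\over\eps(p)-\eps(k)}=-{1\over\eps(k)}-{\eps(p)\over\eps(k)^2}-\Phi(\eps(p)),\qquad\Phi(x)={x^2\over\eps(k)^2\,[\eps(k)-x]} .
\]
The second term, taken over the whole circle, has Fourier coefficients $J_n/\eps(k)^2$.

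For the third, the expansion of the polylogarithm gives $\eps(p)=\eps_1+\eps_2$. Here $\eps_1=O(p^2)$ is analytic, and $\eps_2$ is a multiple of $|p|^{\alpha-1}$, with an extra factor $\ln|p|$ if $\alpha$ is an odd integer. The nonsmooth part of $\Phi(\eps(p))$ is $\eps_2\int_0^1\Phi'(\eps_1+s\eps_2)\,ds$. Since $\Phi'(0)=0$, its $j$th derivative is $O(|p|^{\beta-j})$ for some $\beta>\alpha-1$ and all $j$. A dyadic decomposition in $p$ and integration by parts bound its Fourier coefficients by $O(n^{-1-\beta})$. This proves Eq.~(\ref{tail}). The same argument applies around every point of the interval.

Now expand $\det A$ in the off-diagonal terms $R_{jd}=O(d^{-\alpha})$. Without them, $A$ is upper triangular. At $D=0$ its only nonzero cofactor is that of the entry $(N,1)$, which equals $(2\sin kd/\lambda')^{N-1}$. Hence, for $|\mathrm{Im}\,k|\le1/d$,
\be
\det A=D^N+R_{(N-1)d}\left({2\sin kd\over\lambda'}\right)^{N-1}+O\big(|D|\,d^{-\alpha}+d^{-2\alpha}\big).
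\ee
Every real zero therefore has $|D|\le Cd^{-\alpha/N}$. Write $k=k_0+\kappa d^{-\alpha/N}x$, so that all real zeros lie in a fixed bounded range of $x$. Let $\sigma$ be the sign of $D'(k_0)$. By Eq.~(\ref{tail}),
\be
{d^{\alpha}\det A\over|\kappa D'(k_0)|^N}=(\sigma x)^N+\sin^{N-1}(kd)+o(1),\label{scaled}
\ee
uniformly for bounded complex $x$ with $|\mathrm{Im}\,k|\le1/d$. For real $k$ in the same range,
\be
\det M=(i/\lambda')^N(1-e^{2ikd})^{N-1}+o(1).\label{den}
\ee
So a zero of $\det A$ with $\sin kd$ bounded away from zero is an FR.

Let $N>\alpha$. Divide the range into cells on which $\phi=kd$ runs between consecutive multiples of $2\pi$. Across a cell, $x$ changes by $o(1)$. Along any sequence of cells with $x\to x_*$, the left side of Eq.~(\ref{scaled}) converges to $(\sigma x_*)^N+\sin^{N-1}\phi$, uniformly in a complex neighborhood of the cell. This limit is not identically zero. By Hurwitz's theorem and compactness, the number of zeros per cell is uniformly bounded.

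If $|x_*|>1$, the limit has no real zeros. If $0<|x_*|<1$, its real zeros are simple and have $\sin\phi\neq0$. For even $N$ there are two per cell. For odd $N$ there are four if $\sigma x_*<0$, and none if $\sigma x_*>0$. Since $\det A$ is real on the real axis, each of these simple zeros is approached by exactly one real zero of $\det A$. By Eq.~(\ref{den}), that zero is an FR.

Each of the ranges $-1<x<0$ and $0<x<1$ contains asymptotically $\kappa d^{1-\alpha/N}/2\pi$ cells. The cells within $\delta$ of $x=0$ or $x=\pm1$ form a fraction $O(\delta)$ of this number. Letting $d\to\infty$ and then $\delta\to0$, we get $4\kappa d^{1-\alpha/N}/2\pi$ FRs for either parity. This is (i).

Let $N\le\alpha$, and pass to a subsequence with $k_0d\to\phi_*$ modulo $2\pi$. As a function of $x$, Eq.~(\ref{scaled}) converges to $(\sigma x)^N+\sin^{N-1}(\phi_*+\kappa x)$ if $N=\alpha$, and to $(\sigma x)^N+\sin^{N-1}\phi_*$ if $N<\alpha$. Neither limit vanishes identically, so Hurwitz's theorem gives (ii). If $\sin\phi_*\neq0$, the roots of the second limit are simple. Its real roots, together with Eq.~(\ref{den}), give (iii). \hfill$\square$

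\medskip
For the dipolar lattice, $\alpha=3$, the FR of two impurities either disappears or becomes a doublet with splitting of order $d^{-3/2}$, according to the sign of $\sin k_0d$. With four impurities the number of FRs grows as $d^{1/4}$, although the near field between impurities decays as $d^{-3}$.

\medskip\noindent
{\em Conclusions}. We have obtained the ballistic speed of a surface excitation in closed form, for inductive couplings of arbitrary range and any number of channels. For nonincreasing $mJ_m$, the result holds up to the threshold where the MSD becomes infinite. It includes gapless lattices whose bulk is superballistic. We have not determined the weakest regularity condition that could replace (H1) and (H2).

For plane waves, the distance independence of the FR reflects the triangular form of the matrix in Eq.~(\ref{t}), which a power-law tail destroys. When the number of impurities exceeds the decay exponent, moving them apart produces arbitrarily many frequencies of total reflection.

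All of this concerns lossless circuits. Away from $\sin kd=0$, the amplitude between neighboring FRs of a cluster is only $O(d^{-\alpha})$. An experiment would therefore favor a slowly decaying coupling, wired with discrete inductors, and moderate spacings.

\begin{thebibliography}{99}

\bibitem{fano}
A. E. Miroshnichenko, S. Flach, and Y. S. Kivshar, Fano resonances in nanoscale structures, Rev. Mod. Phys. {\bf 82}, 2257 (2010).

\bibitem{molina}
M. I. Molina, Transport of localized and extended excitations in one-dimensional electrical lattices, arXiv:2109.08211.

\bibitem{asch}
J. Asch and A. Knauf, Motion in periodic potentials, Nonlinearity {\bf 11}, 175 (1998).

\bibitem{sabri}
A. Boutet de Monvel and M. Sabri, Ballistic transport in periodic and random media, arXiv:2202.00940.

\bibitem{kerner}
J. Kerner, O. Post, M. Sabri, and M. T\"aufer, The curious spectra and dynamics of non-locally finite crystals, arXiv:2411.14965.

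\bibitem{leclerc}
G. Leclerc, M. Sabri, and T. Sahlsten, Arbitrarily fast quantum dispersion in long-range crystals, arXiv:2608.27326.

\bibitem{csw}
A. Calder\'on, F. Spitzer, and H. Widom, Inversion of Toeplitz matrices, Illinois J. Math. {\bf 3}, 490 (1959).

\bibitem{rosenblum}
M. Rosenblum, The absolute continuity of Toeplitz's matrices, Pacific J. Math. {\bf 10}, 987 (1960); A concrete spectral theory for self-adjoint Toeplitz operators, Amer. J. Math. {\bf 87}, 709 (1965).

\bibitem{sy1}
A. V. Sobolev and D. Yafaev, On spectral analysis of self-adjoint Toeplitz operators, arXiv:1906.07075.

\bibitem{sy2}
A. V. Sobolev and D. Yafaev, Multichannel scattering theory for Toeplitz operators with piecewise continuous symbols, arXiv:1906.09415.

\bibitem{stockhofe}
J. Stockhofe and P. Schmelcher, Sub- and supercritical defect scattering in Schr\"odinger chains with higher-order hopping, arXiv:1506.01937.

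\bibitem{shubin}
A. A. Gorbatsevich and N. M. Shubin, Unified theory of resonances and bound states in the continuum in Hermitian tight-binding models, arXiv:1707.05531.

\bibitem{pearson}
D. B. Pearson, A generalization of the Birman trace theorem, J. Funct. Anal. {\bf 28}, 182 (1978).

\bibitem{yafaev}
D. R. Yafaev, Mathematical Scattering Theory: General Theory (American Mathematical Society, Providence, 1992), Chap. 6.

\bibitem{carey}
R. W. Carey and J. D. Pincus, Commutators, symbols and determining functions, J. Funct. Anal. {\bf 19}, 50 (1975).

\end{thebibliography}
\end{document}
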